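\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\ulambda}{\underline{\smash{\lambda}}}
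\renewcommand{\phi}{\varphi}
\let\defn\emph

\title{Highly symmetrical tensor spaces are wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danelon and Snowden asked whether irreducible tensor spaces can be classified, and proposed to classify the tensor spaces whose automorphism group is large. We show that both problems are wild as soon as one of the forms has degree at least three. For example, every tensor space of countable dimension can be encoded, up to isomorphism, in an irreducible cubic space, and the encoding preserves linear oligomorphy and finite length of tensor powers. Every $\omega$-categorical structure can be encoded in an irreducible cubic space that has both properties and is also linearly $\omega$-categorical. In particular, every closed oligomorphic group is a quotient of the symmetry group of such a space.
\end{abstract}

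\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $k$ be an algebraically closed field of characteristic~0, and let $\ulambda=[\lambda_1,\ldots,\lambda_r]$ be a tuple of non-empty partitions. A \defn{$\ulambda$-space}, or \defn{tensor space}, is a vector space $V$ of dimension at most $\aleph_0$ together with a linear form $\omega_i$ on the Schur functor $\bS_{\lambda_i}(V)$ for each $i$. For $\ulambda=[(3)]$ one speaks of \defn{cubic spaces}. The space $V$ is \defn{universal} if it contains a copy of each finite dimensional $\ulambda$-space, and \defn{irreducible} if $\Aut(V)$ acts irreducibly on it.

Nobody expects a classification of all tensor spaces up to isomorphism. Danelon and Snowden \cite{DS1} proposed to classify those with many symmetries. Besides irreducibility, three conditions of this kind have been considered \cite{HS1,DS1,DS2}:
\begin{enumerate}[label=(L\arabic*)]
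\item $\Aut(V)$ is \defn{linearly oligomorphic}: for each $n$, all subspaces of dimension at most $n$ can be moved into one finite dimensional subspace.
\item Every tensor power of $V$ has finite length as a representation of $\Aut(V)$.
\item $V$ is \defn{linearly $\omega$-categorical}: its first-order theory determines it up to isomorphism.
\end{enumerate}
We call $V$ \defn{large} if it satisfies all three.

The known examples were encouraging. Harman and Snowden \cite{HS1} constructed a unique universal homogeneous $\ulambda$-space and showed that it is large. They found more linearly oligomorphic spaces in \cite{HS2}, one for each orbit closure of tensors; the only universal one among these is the homogeneous space. For uncountable $k$, the paper \cite{DS1} classifies the irreducible spaces when all the forms are quadratic, and the universal spaces of length two when there are two quadratic forms. In each case finitely many parameters suffice. It then asks whether irreducible $\ulambda$-spaces can be classified for general $\ulambda$ \cite[\S 1.3]{DS1}.

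The work closest to ours is the sequel \cite{DS2}. It realizes the automorphism group of any structure in a finite relational language as that of a tensor space with several forms, and it gives irreducible spaces that fail (L2). The groups there permute the lines spanned by a basis, so they fail (L1) in infinite dimension. The authors of \cite{DS2} concluded that a classification should still be possible under the right largeness condition, and suggested (L1).

\subsection{Results}

We show that, outside of degree two, no combination of these conditions leads to a classification. Throughout the paper we assume
\[
|\lambda_1| \ge 3, \qquad |\lambda_i| \ge 2 \text{ for all $i$}.
\]
The first assumption cannot be dropped, by \cite[Theorem~3.7]{DS1}. The second is necessary for an irreducible universal space to exist.

A \defn{constructible space} is a vector space $U$ of dimension at most $\aleph_0$ with countably many relations $R \subset U^n$, each of which is Zariski constructible on every finite dimensional subspace. The list of arities is its \defn{signature}. Tensor spaces of all types are constructible spaces (\S\ref{ss:constr}), and (L1)--(L3) make sense in this generality. Our main theorem is the following.

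\begin{theorem} \label{mainthm}
To each constructible space $U$ one can associate an irreducible universal $\ulambda$-space $V(U)$ with the following properties.
\begin{enumerate}
\item If $U$ and $U'$ have the same signature, then $V(U) \cong V(U')$ if and only if $U \cong U'$.
\item There is a surjective homomorphism $\Aut(V(U)) \to \Aut(U)$.
\item $V(U)$ satisfies \textup{(L1)} if and only if $U$ does.
\item $V(U)$ satisfies \textup{(L2)} if and only if $U$ does.
\item $V(U)$ satisfies \textup{(L3)} if $U$ does.
\end{enumerate}
\end{theorem}

Thus a classification of irreducible cubic spaces would include a classification of all tensor spaces of every type. In this sense the question of \cite{DS1} has a negative answer. The next theorem shows that the problem stays wild for large spaces.

\begin{theorem} \label{mainthm2}
To each non-empty countable structure $M$, in a fixed countable relational language, one can associate an irreducible universal $\ulambda$-space $V_M$ such that:
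\begin{enumerate}
\item $V_M \cong V_{M'}$ if and only if $M \cong M'$.
\item $\Aut(M)$ is a quotient of $\Aut(V_M)$.
\item If $M$ is $\omega$-categorical then $V_M$ is large.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{maincor}
We have the following.
\begin{enumerate}
\item Every closed oligomorphic permutation group on a countable set, and every linear algebraic group over $k$, is a quotient of the automorphism group of a large irreducible universal $\ulambda$-space.
\item For any $c_1,c_2,\ldots \in k$, there is a large irreducible universal $\ulambda$-space all of whose fields of definition contain every $c_n$.
\item If $k$ is countable then isomorphism of irreducible universal $\ulambda$-spaces is Borel complete in the sense of \cite{FS}: isomorphism of countable graphs Borel reduces to it.
\end{enumerate}
\end{corollary}

Over the complex numbers, (b) shows that large irreducible cubic spaces have infinitely many independent moduli. We also note that the spaces $V(U)$ all embed into one another, so the classification up to isogeny begun in \cite{BDS} does not distinguish them.

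\subsection{Method}

We build a generic commutative product $W \times W \to Q$, where $Q$ surjects onto $U$, and hide it in one form. Each relation of $U$ is assigned a rigid finite configuration in $W$, called a tag, and tags may only occur over tuples in the relation. This plan is modeled on Hrushovski's encoding of $\omega$-categorical structures in a finite language (see \cite[\S 7.4]{Hodges} or \cite[Proposition~3.18]{BEKP}), and on Henson's forbidden configurations \cite{Henson}. The use of Fra\"iss\'e limits for tensor spaces comes from \cite{HS1}. For encodings of finite dimensional tensors, where the conditions (L1)--(L3) play no role, see \cite{FGS,GQ}.

The new difficulty is that (L1) forces us to solve a whole algebraic family of extension problems inside one finite dimensional space. The solutions are then linearly dependent, and their span may contain forbidden tags. We prevent this as follows. Any family can be cut out by quadrics of rank at most four, as in Mumford's work \cite{Mumford}, while our tags involve only quadrics of rank at least five. This confines each tag to a single member of the family.

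\subsection{Questions}

Our examples leave room for two narrower classification problems.
\begin{itemize}
\item The group $\Aut(V(U))$ permutes six summands of $V(U)$. Can one classify the large irreducible cubic spaces on which the automorphism group acts primitively?
\item Can one classify the large spaces in which every orbit of linearly independent tuples has finite codimension?
\end{itemize}

\subsection{Outline}

After some preliminaries in \S\ref{s:prelim}, we prove two results about quadrics in \S\ref{s:quad}. We use them in \S\ref{s:alg} to construct the generic product, and then study its symmetries. In \S\ref{s:space} we turn it into a tensor space and recover $U$. The results above are proved in \S\ref{s:main}.

\subsection{Notation}

\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
\item[$\lambda$, $d$] the partition $\lambda_1$ and its size
\item[$x \perp y$] orthogonality with respect to $\omega_1$ (\S\ref{ss:forms})
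\item[$U^+$] the cone over $U$ (\S\ref{ss:constr})
\item[$a \to b$] the relation $b-a \in \{1,2\}$ on $\bZ/6$
\end{description}

\section{Preliminaries} \label{s:prelim}

\subsection{Tensor spaces} \label{ss:forms}

For a partition $\nu$ of $n$ we use the model $\bS_\nu(V)=V^{\otimes n} \otimes_{\fS_n} M_\nu$, where $M_\nu$ is the Specht module. There is a natural decomposition
\[
\bS_\lambda(A \oplus B)=\bigoplus_\nu \bS_\nu(A) \otimes \bS_{\lambda/\nu}(B).
\]
If $\lambda$ is not the column $(1^d)$ then the skew Schur functor $\bS_{\lambda/(2)}$ is non-zero. We will use the following version of this fact.

\begin{lemma} \label{lem:schur}
Suppose $\lambda \ne (1^d)$. Let $A \subset V$ be a subspace, let $z_3,\ldots,z_d \in V$ be linearly independent modulo $A$, and let $t \in A \otimes A$. If $t \otimes z_3 \otimes \cdots \otimes z_d \otimes m$ vanishes in $\bS_\lambda(V)$ for all $m \in M_\lambda$, then $t$ maps to zero in $\Sym^2(A)$.
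\end{lemma}

\begin{proof}
The part of $\bS_\lambda(A \oplus \bigoplus_j kz_j)$ of degree one in each $z_j$ is $A^{\otimes 2} \otimes_{\fS_2} M_\lambda$. Since $M_\lambda$ is not the sign representation, it contains the trivial representation of $\fS_2$.
\end{proof}

For vectors $x$ and $y$ in a $\ulambda$-space $V$, we write $x \perp y$ if
\[
\omega_1(x \otimes y \otimes z_3 \otimes \cdots \otimes z_d \otimes m)=0
\]
for all $z_j \in V$ and $m \in M_\lambda$. A subspace is \defn{isotropic} if $x \perp y$ for all of its elements $x$ and $y$.

\subsection{Constructible spaces} \label{ss:constr}

A tensor space is given by finitely many multilinear forms $f$, and each $f$ is determined by the relation $\{f=1\}$. In this way tensor spaces are constructible spaces, with the same isomorphisms.

First-order theories are taken in the language of \cite[\S 2.4]{DS1}. It has a sort for vectors, a sort for scalars, a constant for each element of $k$, and symbols for the vector space operations and the given forms or relations. Condition (L3) for $U$ means that any $k$-vector space of dimension at most $\aleph_0$, with arbitrary relations, that has the theory of $U$ is isomorphic to $U$.

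We will need relations that are stable under scaling. The \defn{cone} over $U$ is the constructible space $U^+=U \oplus ke$ with the three unary relations $\{0\}$, $U$ and $ke$, and the relation
\[
\{(ce,cu_1,\ldots,cu_n) \mid c \in k^\times,\ (u_1,\ldots,u_n) \in R\}
\]
for each relation $R$ of $U$. The isomorphisms between two cones are the maps $c(\gamma \oplus 1)$, where $c \in k^\times$ and $\gamma$ is an isomorphism of the original spaces. Hence $\Aut(U^+)=k^\times \times \Aut(U)$, and each of (L1) and (L2) holds for $U^+$ if and only if it holds for $U$. A space with the theory of $U^+$ is the cone over a space with the theory of $U$, as one sees by choosing a non-zero vector on the marked line. So (L3) passes from $U$ to $U^+$.

We index the relations of $U^+$ as $(R_n)_{n \in I}$, where $I \subset \{12,13,\ldots\}$ and the arity $r_n$ of $R_n$ is at most $n$. We choose this indexing once for each signature.

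\section{Quadrics of low rank} \label{s:quad}

\subsection{Tags}

Let $D_n$ be the $n$-dimensional space spanned by $x_0,\ldots,x_n$ with the single relation $\sum_i x_i=0$. Any $n$ of these vectors are independent. The group $\fS_{n+1}$ acts by permuting them.

\begin{proposition} \label{prop:K}
For $n \ge 12$ there is a subspace $K_n \subset \Sym^2(D_n)$, defined over $\bQ$ and of codimension at least $n$, such that:
\begin{enumerate}
\item $v^2 \in K_n$ if and only if $v$ is a multiple of some $x_i$.
\item Every non-zero quadratic form on $D_n$ that annihilates $K_n$ has rank at least five.
\item No non-trivial element of $\fS_{n+1}$ preserves $K_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J$ be the span of the $x_i^2$. The quotient $L=\Sym^2(D_n)/J$ has dimension $(n+1)(n-2)/2 \ge 5n$. We take $K_n$ to be the preimage of a general $4n$-dimensional subspace of $L$. Rational points are dense in the Grassmannian, so it is enough to check that each condition holds on a non-empty open set.

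(a) The squares map into a closed cone in $L$ of dimension at most $n$, which $K_n/J$ meets only in~$0$. Thus every square in $K_n$ lies in $J$. If some $c_i$ vanishes then the rank of $\sum_i c_ix_i^2$ is the number of non-zero $c_i$. Otherwise the rank is at least $n-1$. This gives (a).

(b) The annihilator of $K_n$ is a general subspace of $L^*$ of codimension $4n$. The forms of rank at most four make up a closed cone of dimension at most $4n$, so the two meet only in~$0$.

(c) A non-trivial permutation takes some pair $\{i,j\}$ to a different pair $\{i',j'\}$. If an element $x_{i'}x_{j'}-cx_ix_j$ belonged to $J$, then by its rank it would be a combination of at most four of the $x_l^2$. This is impossible, as any eight of the $x_l$ are independent. So the permutation is not a scalar on $L$, and it does not preserve a general subspace.
\end{proof}

Fix these subspaces. Put $Q_n=\Sym^2(D_n)/K_n$, and fix linearly independent rational elements $q_{n,1},\ldots,q_{n,n}$ of $Q_n$.

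\begin{definition}
Let $W \times W \to Q$ be a symmetric bilinear map, written as a product. An \defn{$n$-tag} is a linear map $\phi \colon D_n \to W$ such that the map $\Sym^2(D_n) \to Q$ given by $xy \mapsto \phi(x) \cdot \phi(y)$ has kernel exactly $K_n$. We write $\phi_* \colon Q_n \to Q$ for the induced injection.
\end{definition}

\begin{lemma} \label{lem:tag}
Let $\phi$ be an $n$-tag.
\begin{enumerate}
\item $\phi$ is injective.
\item If $\ell \in Q^*$ and the quadratic form $w \mapsto \ell(w \cdot w)$ has rank at most four, then this form vanishes on the image of $\phi$.
\item If the product is the natural map $D_m \times D_m \to Q_m$, then $m=n$ and $\phi$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\phi(v)=0$ and $v \ne 0$. Then $vD_n \subset K_n$. So $v$ is a multiple of some $x_i$, and $(v+x_j)^2 \in K_n$ for $j \ne i$. This contradicts Proposition~\ref{prop:K}(a).

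(b) The pullback of the form to $D_n$ annihilates $K_n$ and has rank at most four.

(c) Each $\phi(x_i)$ has square zero. By (a), we have $\phi(x_i)=c_ix_{\sigma(i)}$ with $c_i \ne 0$ and $\sigma$ injective. The relation $\sum_i c_ix_{\sigma(i)}=0$ shows that $\sigma$ is bijective and the $c_i$ are equal. Then $\sigma$ preserves $K_n$, so it is trivial.
\end{proof}

\subsection{Constructible sets}

The next result is a variant of the description of Veronese embeddings by quadrics \cite{Mumford}.

\begin{proposition} \label{prop:veronese}
Let $S \subset k^n$ be non-empty and constructible. There is a finite dimensional space $Z$, a linear map $\ell \colon Z \to k^n$, and finitely many quadratic forms $p_j$ on $Z$ of rank at most four such that:
\begin{enumerate}
\item Each $s \in S$ equals $\ell(z)$ for some common zero $z \ne 0$ of the $p_j$.
\item If the $p_j$ vanish on a subspace $Y$, then $\ell|_Y=s\,\ell_0$ for some $s \in S$ and $\ell_0 \in Y^*$.
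\end{enumerate}
\end{proposition}

\begin{proof}
The set $S$ is a finite union of sets defined by equations and one inequation $g \ne 0$. Replacing each inequation by $t_{n+1}g=1$, we write $S$ as the projection of a closed set $S' \subset k^{n+1}$. Choose finitely many equations $h$ for $S'$, and a bound $\delta \ge 1$ for their degrees. Let $Z$ be dual to the space of polynomials in $t_1,\ldots,t_{n+1}$ of degree at most $2\delta$. Write $[f]$ for the linear form on $Z$ given by $f$. Put $\ell=([t_1],\ldots,[t_n])$, and take the quadrics
\[
[1][fg]-[f][g], \qquad [1][h],
\]
where $f$ and $g$ are monomials of degree at most $\delta$. Evaluation at a point of $S'$ is a common zero, which proves (a).

Now restrict all forms to $Y$, and put $\ell_0=[1]$. If $\ell_0=0$ then $[t_i]^2=0$, so $\ell=0$ and any $s$ works. Otherwise $\ell_0$ divides $[f]^2$, so $[f]=c_f\ell_0$ with $c_f \in k$ for each monomial $f$ of degree at most $\delta$. We have $c_{fg}=c_fc_g$ when $\deg(fg) \le \delta$, and so $c_f=f(s')$ for a point $s' \in k^{n+1}$. The quadrics $[1][h]$ show that $s' \in S'$. We take $s$ to be its projection.
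\end{proof}

\section{Generic algebras} \label{s:alg}

\textit{From here until \S\ref{ss:alt} we assume $\lambda \ne (1^d)$. We fix a constructible space $U$.}

\subsection{Set-up}

For $a,b \in \bZ/6$, write $a \to b$ if $b-a \in \{1,2\}$. Two distinct elements are either \defn{opposite}, meaning $b=a+3$, or joined by exactly one arrow. A \defn{graded space} is a direct sum $X=W_0 \oplus \cdots \oplus W_5 \oplus Q$ of dimension at most $\aleph_0$. We call the seven summands its \defn{sorts}, and write $W_a(X)$ and $Q(X)$ when needed. Put $W=\bigoplus_a W_a$ and
\[
P(X)=\bigoplus_a \bS_\lambda(W_a) \oplus \bigoplus_{a \to b} \big(W_a \otimes \bS_{\lambda/(1)}(W_b)\big) \oplus \bigoplus_b \big(Q \otimes \bS_{\lambda/(2)}(W_b)\big) \oplus \bigoplus_{i \ge 2} \bS_{\lambda_i}(W).
\]
In this section we only use that $P$ is a polynomial functor with no terms of degree zero or one.

\begin{definition}
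An \defn{algebra} over $U^+$ is a graded space $X$ equipped with symmetric bilinear products $W_a \times W_a \to Q$, a linear map $\pi \colon Q \to U^+$, and a linear form $\tau \colon P(X) \to k$. For $n \in I$, the \defn{label} of an $n$-tag $\phi \colon D_n \to W_a$ is the tuple $(\phi_*q_{n,1},\ldots,\phi_*q_{n,r_n})$. The algebra is \defn{admissible} if $\pi$ maps the label of every $n$-tag into $R_n$, for all $n \in I$.
\end{definition}

An \defn{embedding} is a graded linear injection that preserves the products, $\pi$ and $\tau$. We say \defn{finite} for finite dimensional. Every algebra is the union of its finite subalgebras, and subalgebras of admissible algebras are admissible.

The label of a tag, and the property of being a tag, depend only on the products $\phi(x) \cdot \phi(y)$. Here is a first use of this. Call an extension $A \oplus Z$ of $A$ \defn{inert} if all products with elements of $Z$ vanish. A tag in $A \oplus Z$ then projects to a tag in $A$ with the same label. So an inert extension of an admissible algebra is admissible, however $\pi$ and $\tau$ are extended.

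\begin{definition}
An admissible algebra $X$ is \defn{generic} if, for every finite subalgebra $A$, every finite admissible algebra containing $A$ embeds into $X$ over $A$.
\end{definition}

\subsection{Existence}

Our first goal is the following result.

\begin{proposition} \label{prop:generic}
A generic algebra $X$ exists. Moreover:
\begin{enumerate}
\item Any isomorphism between finite subalgebras of two generic algebras extends to an isomorphism of the generic algebras. In particular, $X$ is unique up to isomorphism.
\item Given $n$ and a finite dimensional $U_0 \subset U^+$, there is a finite subalgebra of $X$ into which every admissible algebra $A$ with $\dim(A) \le n$ and $\pi(Q(A)) \subset U_0$ embeds.
\end{enumerate}
\end{proposition}

We need two lemmas. Fix $U_0$. A \defn{simple extension} of $A$ is an admissible extension $A \oplus kz$, where $z$ belongs to one sort, and $\pi(z) \in U_0$ if that sort is $Q$.

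\begin{lemma} \label{lem:amalg}
Let $E$ be a finite admissible algebra, and let $\tilde{E}$ be an inert extension of $E$ by $\dim(E)$ vectors of sort $Q$. If $B=A \oplus kz$ is a simple extension of a subalgebra $A \subset E$, then there is a simple extension $\tilde{E} \oplus kz$ of $\tilde{E}$ that contains $B$ as a subalgebra.
\end{lemma}

\begin{proof}
We have $P(\tilde{E}) \cap P(B)=P(A)$ inside $P(\tilde{E} \oplus kz)$, so the two forms $\tau$ have a common extension. If $z$ has sort $Q$ we are done. Suppose it has sort $W_a$. Let $e_1,\ldots,e_m$ be a basis of a complement to $W_a(A)$ in $W_a(E)$, and define $z \cdot e_j$ to be the $j$th new vector of $\tilde{E}$. Let $\zeta$ and $\xi_j$ be the coordinates of $z$ and $e_j$. The coefficient of the $j$th new vector in $w \cdot w$ is $2\zeta(w)\xi_j(w)$, which has rank two. By Lemma~\ref{lem:tag}(b), on the image of a tag either $\zeta$ vanishes or every $\xi_j$ does. Thus every tag lies in $E$ or in $B$, and the extension is admissible.
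\end{proof}

The next lemma is the heart of the construction.

\begin{lemma} \label{lem:family}
Let $E$ be a finite admissible algebra, and fix a sort. There is a finite admissible algebra $E' \supset E$ into which every simple extension of $E$ of that sort embeds over $E$.
\end{lemma}

\begin{proof}
Suppose first that the sort is $W_a$. An extension of the structure from $E$ to $E \oplus kz$ consists of the products with $z$, together with the values of $\tau$ on the part of $P(E \oplus kz)$ of positive degree in $z$. These data form a finite dimensional vector space, graded by the degree in $z$. Choose a homogeneous basis $h_1,\ldots,h_n$, of degrees $d_1,\ldots,d_n \ge 1$. For $s \in k^n$, let $B_s$ be the extension with data $\sum_i s_i^{d_i}h_i$. Every extension has this form.

Let $S$ be the set of $s$ for which $B_s$ is admissible. It contains~$0$, as $B_0$ is inert. Since tags are injective, only finitely many relations matter for $B_s$, and they are constructible on the finite dimensional space $\pi(Q(E))$. So $S$ is constructible by Chevalley's theorem. Let $Z$, $\ell=(\ell_1,\ldots,\ell_n)$ and $p_1,\ldots,p_m$ be as in Proposition~\ref{prop:veronese}.

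Place $Z$ in sort $W_a$. Write $\ell_i^*h_i$ for the pullback of $h_i$ along the map $E \oplus Z \to E \oplus kz$ given by $x+y \mapsto x+\ell_i(y)z$. The data $\sum_i \ell_i^*h_i$ extend the structure of $E$ to $E \oplus Z$. Now put
\[
E'=E \oplus Z \oplus k^m,
\]
with $k^m$ of sort $Q$. Pull back $\pi$ and $\tau$ from $E \oplus Z$. For $x \in W_a(E)$ and $y \in Z$, define the square of $x+y$ to be its square in $E \oplus Z$ plus $(p_1(y),\ldots,p_m(y)) \in k^m$. If $y \ne 0$ is a common zero of the $p_j$, then $E \oplus ky$ is a subalgebra isomorphic to $B_{\ell(y)}$. So every simple extension embeds into $E'$.

It remains to show that $E'$ is admissible. Let $\phi$ be a tag in $W_a(E')$, and let $Y$ be the projection of its image to $Z$. The $p_j$ vanish on $Y$ by Lemma~\ref{lem:tag}(b). Hence $\ell|_Y=s\,\ell_0$ with $s \in S$, and the map
\[
W_a(E) \oplus Y \to W_a(B_s), \qquad x+y \mapsto x+\ell_0(y)z
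\]
preserves products. It takes $\phi$ to a tag in $B_s$ with the same label. Since $B_s$ is admissible, this label satisfies the required relation.

For the sort $Q$, the data consist of $\pi(z) \in U_0$ and the new values of $\tau$. We use the same construction with $Z=k^{n+1}$, a surjection $\ell$, and no quadrics. There are no new tags.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Apply the two lemmas to each sort in turn. From $E$ and $U_0$ we obtain a finite admissible algebra $F(E,U_0) \supset E$ into which every simple extension of every subalgebra $A \subset E$ embeds over $A$. Any extension of finite admissible algebras is a chain of simple extensions, for suitable $U_0$: add the vectors of sort $Q$ first. Write $U^+$ as the union of a chain of finite dimensional subspaces $U_j$, and put $E_0=0$ and $E_{j+1}=F(E_j,U_j)$. Then $X=\bigcup_j E_j$ is generic.

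Statement (a) follows from the definition by the usual back-and-forth argument. For (b), apply $F(-,U_0)$ to the zero algebra $n$ times and embed the result into $X$.
\end{proof}

From now on $X$ is the generic algebra.

\begin{lemma} \label{lem:labels}
We have the following.
\begin{enumerate}
\item The map $\pi$ is surjective, and its kernel has infinite dimension.
\item For each $a$, every element of $Q$ is the square of a non-zero element of $W_a$.
\item For $n \in I$, the labels of $n$-tags are exactly the linearly independent tuples in $\pi^{-1}(R_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) follow from genericity, since an algebra with $\dim(W) \le 1$ has no tags. Labels are independent and lie over $R_n$. Conversely, let $q$ be an independent tuple over $R_n$. Extend the subalgebra spanned by $q$ to an algebra $B=D_n \oplus Q_n$, by identifying $q_i$ with $q_{n,i}$ and extending $\pi$ and $\tau$ arbitrarily. By Lemma~\ref{lem:tag}(c), the only tags in $B$ are $n$-tags with labels $c^2q$, for $c \in k^\times$. As $R_n$ is stable under scaling, $B$ is admissible, and so it embeds into $X$ over $q$.
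\end{proof}

\subsection{Symmetries}

Let $G$ be the group of graded linear automorphisms of $X$ that preserve the products and $\tau$, and induce an automorphism of the constructible space $U^+$. Let $G_0 \subset G$ be the automorphism group of the algebra $X$.

\begin{proposition} \label{prop:oligo}
We have $G/G_0=\Aut(U^+)$. If $U$ satisfies \textup{(L1)} then $G$ is linearly oligomorphic on $W$.
\end{proposition}

\begin{proof}
Let $\gamma \in \Aut(U^+)$. Replacing $\pi$ by $\gamma\pi$ gives another generic algebra, and an isomorphism from it to $X$ is a lift of $\gamma$ to $G$.

A subspace of $W$ of dimension at most $n$ lies in a subalgebra $A$ of dimension at most $n'=6n+6\binom{n+1}{2}$. If (L1) holds, we can use $G$ to move $\pi(Q(A))$ into a finite dimensional space $U_0$ that depends only on $n'$. By Proposition~\ref{prop:generic}(a,b), we can then use $G_0$ to move $A$ into a fixed finite subalgebra.
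\end{proof}

\subsection{Tensor powers}

We now turn to the representation theory of these groups.

\begin{proposition} \label{prop:length}
Every $G_0$-subrepresentation of $W$ is a sum of sorts. If $U$ satisfies \textup{(L2)} then every tensor power of $X$ has finite length under $G$.
\end{proposition}

The proof follows Weyl's method of traceless tensors. Fix sorts $X_1,\ldots,X_n$, with repetitions allowed, and put $Y=X_1 \otimes \cdots \otimes X_n$. For a graded subspace $A$, put $Y(A)=Y \cap A^{\otimes n}$. Let $C$ be the graded space with basis $\epsilon_1,\ldots,\epsilon_n$, where $\epsilon_i$ has sort $X_i$. We view a \defn{tuple} $x \in \prod_i X_i$ as a graded map $C \to X$, and put $[x]=x_1 \otimes \cdots \otimes x_n$. The torus $\bT=(k^\times)^n$ acts on $C$. We write $1_J$ for the weight that is $1$ on a set of slots $J$ and $0$ elsewhere.

There are three kinds of $G$-equivariant \defn{contractions} on $Y$:
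\begin{itemize}
\item Multiply two slots of the same sort $W_a$.
\item Apply $\pi$ to a slot of sort $Q$.
\item For $\xi \in P(C)$ of weight $1_J$, apply to the slots in $J$ the multilinear form $\tau(P(x)\xi)$.
\end{itemize}
Let $T \subset Y$ be their common kernel. A tuple is \defn{null} if it is linearly independent and the products, $\pi$ and $\tau$ all vanish on its span. The null tuples form one $G_0$-orbit.

\begin{lemma} \label{lem:null}
The space $T$ is spanned by the tensors $[x]$ with $x$ null.
\end{lemma}

\begin{proof}
These tensors lie in $T$. Conversely, let $t \in T$. We can write $t$ as a sum of tensors $[y]$, where the tuples $y$ lie in a finite subalgebra $A$ and their entries of sort $Q$ lie in $\ker(\pi)$. Define the \defn{defect} of a tuple $y$ to consist of $y^*\tau \in P(C)^*$ and the products $y_i \cdot y_j$ with $i<j$. The defects of tuples in $A$ lie in a direct sum of $P(C)^*$ and copies of $Q(A)$, on which $\bT$ acts compatibly with rescaling of tuples. Choose a basis of weight vectors $\kappa$ for this sum, with weights $w_\kappa \in \bN^n \setminus \{0\}$. Write the defect of $y$ as $\sum_\kappa c_\kappa(y)\kappa$.

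\textit{Step 1: removing the defect.} Define an algebra
\[
B=A \oplus C_0 \oplus \bigoplus_\kappa C_\kappa \oplus Q'
\]
as follows. The spaces $C_0$ and $C_\kappa$ are copies of $C$. The squares of their basis vectors of sort other than $Q$ form a basis of $Q'$. The remaining products within each copy, and $\tau$ on each copy, are chosen so that the basis of $C_\kappa$ has defect $-\kappa$ and that of $C_0$ has defect zero. Products between different summands vanish, $\pi$ vanishes on the new summands, and $\tau$ is the sum of the pullbacks from $A$ and the $C_\kappa$. Applying Lemma~\ref{lem:tag}(b) to the coordinates of $Q'$ shows that every tag lies in $A$. So $B$ is admissible, and we may assume $B \subset X$.

For each $y$, choose diagonal maps $z_\kappa \colon C \to C_\kappa$ on whose entries the monomial $w_\kappa$ takes the value $c_\kappa(y)$. Let $z_0 \colon C \to C_0$ be the identity. For $u$ in the group $\Gamma=\bT \times \prod_\kappa \ker(w_\kappa)$, consider the tuple
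\[
x=y+z_0u_0+\sum_\kappa z_\kappa u_\kappa.
\]
It has defect zero, and $\pi$ kills its entries of sort $Q$. Because of $C_0$, its entries are independent, as are the squares of its entries in $W$.

Expand $[x]$ in characters of $\Gamma$. The invariant part is a linear combination of the tensors $[x]$, by independence of characters. A character of $\bT$ is trivial on $\ker(w_\kappa)$ only if it is a multiple of $w_\kappa$. So an invariant term takes no slot from $C_0$, and the set $J$ of slots it takes from $C_\kappa$ is either empty or satisfies $1_J=w_\kappa$. In the latter case these slots contribute $c_\kappa(y)$ times a fixed tensor. Thus the invariant part is $[y]+\Phi([y])$, where $\Phi$ is a sum of linear maps on $Y(A)$ that factor through contractions. Since $\Phi(t)=0$, we find that $t$ is a linear combination of tensors $[x]$ as above.

\textit{Step 2: removing the squares.} Fix such an $x$. Extend the subalgebra it generates by a vector $e_i$ for each entry $x_i$ in $W$, of the same sort. Put $e_i \cdot e_i=-x_i \cdot x_i$, let all other new products vanish, and pull back $\tau$. Since the squares are independent, the forms $w \mapsto \ell(w \cdot w)$ on this algebra are spanned by forms of rank two. By Lemma~\ref{lem:tag}(b) it has no tags, so it embeds into $X$ over $x$. The tuples obtained by replacing these $x_i$ with $x_i \pm e_i$ are null, and the average of their tensors is $[x]$.
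\end{proof}

Given a finite subalgebra $A$, let $A \oplus A' \subset X$ be an inert extension by a copy $A'$ of the graded space $A$, with $\pi$ and $\tau$ pulled back along the projection to $A$. All the structure vanishes on $A'$. Let $\iota \colon A \to A'$ be the identification.

\begin{lemma} \label{lem:move}
Some element of the group algebra $k[G_0]$ acts on $Y(A)$ as $\iota^{\otimes n}$.
\end{lemma}

\begin{proof}
For $c \in k$, the map that is $1+c\iota$ on $W(A)$ and the identity on $Q(A)$ is an embedding, so it is induced by an element of $G_0$. Its action on $Y(A)$ is polynomial in $c$. The top coefficient is therefore induced by an element of $k[G_0]$, and it applies $\iota$ in the slots of sort other than $Q$. Now repeat the argument on the subalgebra $W(A') \oplus Q(A)$, whose products vanish, using the identity on $W(A')$ and $1+c\iota$ on $Q(A)$.
\end{proof}

Let $\fS \subset \fS_n$ be the group of permutations of the slots that preserve sorts. It acts on $T$.

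\begin{lemma} \label{lem:simple}
Let $\varepsilon \in k[\fS]$ be a primitive idempotent, and let $F$ be a vector space with trivial $G_0$-action. Every $G_0$-subrepresentation of $\varepsilon T \otimes F$ has the form $\varepsilon T \otimes F'$.
\end{lemma}

\begin{proof}
Suppose a subrepresentation $L$ contains $\sum_j t_j \otimes f_j$, with the $t_j$ independent. Choose $A$ so that $Y(A)$ contains the $t_j$ and each sort of $A$ has dimension at least $n$. By Lemma~\ref{lem:move}, $L$ contains $\sum_j \iota^{\otimes n}(t_j) \otimes f_j$. Every graded linear automorphism of $A'$ is induced by $G_0$, and these act irreducibly on $\varepsilon Y(A')$ by Schur--Weyl duality. By Burnside's theorem, $L$ contains $\varepsilon Y(A') \otimes f_j$ for each $j$. So it contains $\varepsilon[x] \otimes f_j$ for one null tuple $x$, and hence for all. By Lemma~\ref{lem:null} it contains $\varepsilon T \otimes f_j$.
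\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
For $Y=W_a$ there are no contractions, since $P$ has no linear term. So $W_a$ is irreducible by Lemma~\ref{lem:simple}. If $x \in W(A)$ has a non-zero component $x_a$, then $x+\iota(x_a)$ is in the $G_0$-orbit of $x$. The subrepresentation generated by $x$ therefore meets $W_a$, and so contains it.

Assume (L2). We show by induction on $n$ that $Y \otimes F$ has finite length for every tensor power $F$ of $U^+$. The case $n=0$ follows from Proposition~\ref{prop:oligo}. In general, $T \otimes F$ is a finite sum of spaces $\varepsilon T \otimes F$, and each has the same length as $F$ by Lemma~\ref{lem:simple}. The contractions embed $Y/T$ into a finite sum of spaces $Y'$ and $Y' \otimes U^+$, where $Y'$ has fewer slots. So $(Y/T) \otimes F$ has finite length by induction.
\end{proof}

\section{The associated tensor space} \label{s:space}

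\subsection{The forms}

We now make $W$ into a $\ulambda$-space.

\begin{construction} \label{con:W}
For $i \ge 2$, let $\omega_i$ be the restriction of $\tau$ to $\bS_{\lambda_i}(W)$. The space $\bS_\lambda(W)$ has the natural summands
\[
\bS_\lambda(W_a), \qquad W_a \otimes \bS_{\lambda/(1)}(W_b), \qquad \Sym^2(W_a) \otimes \bS_{\lambda/(2)}(W_b) \qquad (a \to b).
\]
Their multidegrees are all distinct. Map $\bS_\lambda(W)$ to $P(X)$ by projecting onto these summands and then applying the product $\Sym^2(W_a) \to Q$ on those of the third kind. Let $\omega_1$ be the composite of this map with $\tau$.
\end{construction}

\begin{proposition} \label{prop:W}
The $\ulambda$-space $W$ is irreducible, and every $\ulambda$-space embeds into it.
\end{proposition}

\begin{proof}
The group $G$ acts on $W$ by automorphisms. Renumbering the sorts by $a \mapsto a+1$ gives another generic algebra with the same forms $\omega_i$. By uniqueness, some automorphism of $W$ permutes the six sorts cyclically. Irreducibility now follows from Proposition~\ref{prop:length}.

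A $\ulambda$-space is the same as an algebra concentrated in the sort $W_0$. Such an algebra has no tags. We embed it into $X$ by applying genericity along a chain of finite subalgebras.
\end{proof}

\subsection{Recovering the constructible space}

We show that $\omega_1$ alone determines $U$.

\begin{proposition} \label{prop:recover}
Let $X'$ be the generic algebra for a constructible space $U'$ with the signature of $U$. Let $g \colon W \to W'$ be a linear isomorphism that preserves $\omega_1$. Then $g$ permutes the sorts by a translation of $\bZ/6$. It induces a linear isomorphism $Q \to Q'$ by $x \cdot y \mapsto gx \cdot gy$, and this descends to an isomorphism $U^+ \to (U')^+$ of constructible spaces.
\end{proposition}

We recover the sorts, the arrows and the products in turn.

\begin{lemma} \label{lem:perp}
Suppose $t \in W \otimes W$ satisfies $\omega_1(t \otimes z_3 \otimes \cdots \otimes z_d \otimes m)=0$ for all $z_j$ and $m$. Then $t$ maps to zero in $\Sym^2(W_a \oplus W_b)$ whenever $a \to b$. Consequently, non-zero vectors $x$ and $y$ satisfy $x \perp y$ if and only if they lie in opposite sorts.
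\end{lemma}

\begin{proof}
Choose a finite subalgebra $A$ with $t \in A \otimes A$, and fix $b$. Let $B$ be an inert extension of $A$ by vectors $z_3,\ldots,z_d$ of sort $W_b$, and let $z$ be their tensor product. The image of $t \otimes z \otimes m$ in $P(B)$ has positive degree in the $z_j$. We can choose $\tau$ freely in these degrees, and for each choice $B$ embeds into $X$ over $A$. So the image is zero. Its components in $\bS_\lambda(W_b)$ and $W_a \otimes \bS_{\lambda/(1)}(W_b)$ give
\[
t_{bb} \otimes z \otimes m=0, \qquad (t_{ab}+t_{ba}) \otimes z \otimes m=0,
\]
where $t_{ab}$ is the component of $t$ in $W_a \otimes W_b$. Lemma~\ref{lem:schur} now gives the first statement.

If $x \perp y$, it follows that for each arrow $a \to b$ one of $x$ and $y$ projects to zero in $W_a \oplus W_b$. So every sort in which $x$ has a component is opposite to every sort in which $y$ does. Conversely, opposite sorts are orthogonal by construction.
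\end{proof}

\begin{lemma} \label{lem:arrow}
Let $a \ne b$. Then $a \to b$ if and only if, for every non-zero $y \in W_b$, we have
\[
\omega_1(y \otimes y \otimes x \otimes z_4 \otimes \cdots \otimes z_d \otimes m) \ne 0
\]
for some $x \in W_a$, $z_j \in W_b$ and $m \in M_\lambda$.
\end{lemma}

\begin{proof}
Suppose $a \to b$. Adjoin $x$ and the $z_j$ inertly to the subalgebra generated by $y$. The tensor is non-zero for some $m$ by Lemma~\ref{lem:schur}, and we can choose $\tau$ to be non-zero on it.

Otherwise $\omega_1$ vanishes in this multidegree, unless $d=3$ and $b \to a$. In that case the expression vanishes whenever $y \cdot y=0$. Such $y \ne 0$ exist by Lemma~\ref{lem:labels}(b).
\end{proof}

\begin{lemma} \label{lem:product}
An element $s$ of $\Sym^2(W_{b-1}) \oplus \Sym^2(W_{b-2})$ maps to zero in $Q$ if and only if $\omega_1$ vanishes on $s \otimes \bS_{\lambda/(2)}(W_b)$.
\end{lemma}

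\begin{proof}
If $s$ has image $q$ then $\omega_1(s \otimes -)=\tau(q \otimes -)$. For $q \ne 0$ this form is non-zero, as one sees from an inert extension of $kq$ by $d$ vectors of sort $W_b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recover}]
By Lemma~\ref{lem:perp}, $g$ preserves the union of the six sorts, so it permutes them. By Lemma~\ref{lem:arrow} the permutation preserves arrows. Of the two targets of arrows from $a$, only $a+1$ has an arrow to the other. So the permutation is a translation.

By Lemmas~\ref{lem:product} and~\ref{lem:labels}(b), for each $b$ there is a unique isomorphism $Q \to Q'$ compatible with $g$ and the products on $W_{b-1}$ and $W_{b-2}$. The isomorphisms for $b$ and $b+1$ agree on products from $W_{b-1}$, so all six coincide.

This isomorphism preserves the set of labels of $n$-tags for each $n \in I$. By Lemma~\ref{lem:labels}(c), applied to the relation $\{0\}$, it preserves $\ker(\pi)$. So it descends to $U^+$. By Lemma~\ref{lem:labels}(a), every tuple in $U^+$ lifts to an independent tuple in $Q$. Hence $R_n$ is the image of the set of labels of $n$-tags, and is preserved too.
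\end{proof}

\subsection{Alternating forms} \label{ss:alt}

Now suppose $\lambda=(1^d)$. We reduce to the symmetric case. Let $W$ be the space constructed above for the tuple $[(d),\lambda_2,\ldots,\lambda_r]$.

\begin{construction} \label{con:alt}
Let $N \subset k^{d+1}$ be the space of vectors with coordinate sum zero. Let $f_1$ be a rational determinant form on $N$. For $i \ge 2$, let $f_i$ be the symmetric multilinear form on $N$ given by the power sum of degree $|\lambda_i|$; it is non-zero at $(d,-1,\ldots,-1)$. Equip $N \otimes W$ with the forms $f_i \otimes \omega_i$. The first is alternating, and for $i \ge 2$ the $i$th has type $\lambda_i$. So $N \otimes W$ is a $\ulambda$-space.
\end{construction}

\begin{proposition} \label{prop:alt}
The space $N \otimes W$ is irreducible, and every $\ulambda$-space embeds into it.
\end{proposition}

\begin{proof}
The alternating group on $d+1 \ge 4$ letters preserves each $f_i$ and acts irreducibly on $N$, so it spans $\End(N)$. Any subrepresentation therefore has the form $N \otimes L$, with $L$ stable under $\Aut(W)$. This proves irreducibility.

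Let $(Y,\eta_1,\ldots,\eta_r)$ be a $\ulambda$-space. Choose a multilinear form $f_i'$ on $N^*$ with the same symmetry as $f_i$ and with $\langle f_i,f_i' \rangle=1$. Embed $N^* \otimes Y$, with the forms $f_i' \otimes \eta_i$, into $W$. The composite $Y \to N \otimes N^* \otimes Y \to N \otimes W$ is an embedding of $\ulambda$-spaces.
\end{proof}

\begin{lemma} \label{lem:segre}
We have the following.
\begin{enumerate}
\item If $v \in N$ is non-zero and $w \in W$ has six non-zero components, then $(v \otimes w)^\perp=v \otimes W$.
\item Let $W'$ be a vector space, and let $g \colon N \otimes W' \to N \otimes W$ be a linear isomorphism that takes each $v \otimes W'$ to an isotropic subspace. Then $g=h \otimes g_0$ with $\det(h)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis $e_1,\ldots,e_d$ of $N$ and an arrow $a \to b$. Use a bar for projection to $\bar{W}=W_a \oplus W_b$. Suppose $x=\sum_i e_i \otimes x_i$ and $y=\sum_i e_i \otimes y_i$ are orthogonal. Take the remaining arguments of the form from the spaces $e_l \otimes W$ with $l \ne i,j$. Lemma~\ref{lem:perp} then gives $\bar{x}_i\bar{y}_j=\bar{x}_j\bar{y}_i$ in the polynomial ring $\Sym(\bar{W})$. If $\bar{x}=v \otimes w \ne 0$, it follows that $\bar{y} \in v \otimes \bar{W}$. This proves (a), as $v \otimes W$ is isotropic. If $\bar{x}$ is not a pure tensor then the $\bar{x}_i$ have no common factor, so $\bar{y} \in k\bar{x}$. Thus for an isotropic subspace $Y$, either $\dim(\bar{Y}) \le 1$ or $\bar{Y} \subset v \otimes \bar{W}$ for some $v$.

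For (b), put $Y_i=g(e_i \otimes W')$. The $d$ spaces $\bar{Y}_i$ span $N \otimes \bar{W}$, and $\bar{W}$ has infinite dimension. This forces $\bar{Y}_i=v_i \otimes \bar{W}$ for a basis $v_1,\ldots,v_d$ of $N$. Two arrows with a common vertex give the same line $kv_i$, so all arrows do. Hence $Y_i \subset v_i \otimes W$, with equality since the $Y_i$ span. Write $g(e_i \otimes w)=v_i \otimes g_i(w)$. The same argument applies to a basis containing $e_1+\cdots+e_d$, and shows that the $g_i$ are proportional. So $g=h \otimes g_0$, and we can rescale $h$ to have determinant one.
\end{proof}

\section{The main theorems} \label{s:main}

\subsection{Proof of Theorem~\ref{mainthm}}

Put $V=V(U)=N \otimes W$. Here $N$ and $W$ are as in \S\ref{ss:alt} if $\lambda=(1^d)$; otherwise $N=k$ and $W$ is as in Construction~\ref{con:W}. By Propositions~\ref{prop:W} and~\ref{prop:alt}, $V$ is irreducible and universal. The group $G$ acts on it by automorphisms.

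\textit{Parts (a) and (b).} If $U \cong U'$ then $V(U) \cong V(U')$, by uniqueness of the generic algebra. Conversely, any isomorphism $V(U) \to V(U')$ has the form $h \otimes g_0$ with $\det(h)=1$, by Lemma~\ref{lem:segre}(b) in the alternating case. The map $g_0$ preserves $\omega_1$ and is unique up to a scalar. By Proposition~\ref{prop:recover} it induces an isomorphism of cones, and so an isomorphism $U \to U'$ that does not depend on the scalar. This proves (a), and gives a homomorphism $\Aut(V) \to \Aut(U)$. It is surjective by Proposition~\ref{prop:oligo}.

\textit{Parts (c) and (d).} As a representation of $G$, the space $V$ is a finite sum of copies of $W$. An $n$-dimensional subspace of $V$ lies in $N \otimes L$ for some $L$ of dimension at most $dn$. So (L1) and (L2) pass from $U$ to $V$ by Propositions~\ref{prop:oligo} and~\ref{prop:length}.

For the converses, let $\Gamma=\Aut(W,\omega_1)$. Every automorphism of $V$ has the form $h \otimes g_0$ with $g_0 \in \Gamma$. So if $V$ satisfies (L1) or (L2), then so does the representation $W$ of $\Gamma$. By Proposition~\ref{prop:recover}, $\Gamma$ acts on $U^+$ by automorphisms, and the linear map
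\[
\Sym^2(W) \to U^+, \qquad w^2 \mapsto \sum_a \pi(w_a \cdot w_a)
\]
is equivariant. Each element of $U^+$ is the image of a square. Thus an $n$-dimensional subspace of $U^+$ lies in the image of $\Sym^2(L)$ for some $L$ of dimension at most $n$, which gives (L1). Also $(U^+)^{\otimes n}$ is a quotient of $W^{\otimes 2n}$, which gives (L2).

\textit{Part (e).} We first interpret $X$ and $U^+$ in $V$, using finitely many vectors as parameters. In the alternating case, apply Lemma~\ref{lem:segre}(a) to the vectors of a basis of $N$ and to their sum. The resulting $d+1$ subspaces define the decomposition $V=N \otimes W$, and hence $W$ with its forms. In both cases, $W_a=y^\perp$ for any non-zero $y \in W_{a+3}$. Each element of $Q$ is a square in every sort, and Lemma~\ref{lem:product} expresses linear relations among products by first-order formulas. So $Q$ is a definable quotient of $W_0$, and its linear structure, the products and $\tau$ are definable. Finally, Lemma~\ref{lem:labels} defines $\ker(\pi)$ and each $R_n$.

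For an arbitrary tuple $p$ of parameters, let $\psi(p)$ be a formula stating the following. These definitions give a decomposition $V=N \otimes \bigoplus_a W_a^p$, with non-zero sorts that satisfy the criterion of Lemma~\ref{lem:arrow}. They also give a space $Q^p$, products and a form $\tau^p$, from which the forms of $V$ arise by Constructions~\ref{con:W} and~\ref{con:alt}. Write $X^p$ for the resulting structure.

Suppose $p$ satisfies $\psi$ in $V$. By Lemma~\ref{lem:segre}(b), its tensor decomposition differs from the given one by a map $h \otimes g_0$. So $W^p$ is identified with $W$, with each form multiplied by a non-zero scalar. By Lemmas~\ref{lem:perp} and~\ref{lem:arrow}, the sorts agree up to translation. Thus $X^p$ is obtained from $X$ by renumbering the sorts and rescaling $\tau$ on summands of $P$. In particular, $X^p$ is generic over its interpreted quotient, which is isomorphic to $U^+$.

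Genericity is expressed by a list of first-order statements. Indeed, an extension of given dimensions is described by finitely many scalars and values of $\pi$, and its admissibility involves finitely many relations. For each statement $\alpha(p)$ in this list, and each statement from the theory of $U^+$ about the quotient, $V$ satisfies $\forall p\,(\psi(p) \Rightarrow \alpha(p))$. It also satisfies $\exists p\,\psi(p)$. So any $\ulambda$-space $V'$ with the theory of $V$ arises from a generic algebra $X'$ over a space with the theory of $U^+$. If $U$ satisfies (L3), this space is isomorphic to $U^+$. Then $X' \cong X$ by Proposition~\ref{prop:generic}(a), and so $V' \cong V$. \qed

\subsection{Proof of Theorem~\ref{mainthm2}}

The vector space with basis $M$ fails (L1) if we mark an infinite basis. We mark a flag instead.

Choose a map $\chi \colon \bQ \to M$ with dense fibers. Let $U_M$ have basis $(e_i)_{i \in \bQ}$. For $u \ne 0$, let $v(u)$ be the largest index in the support of $u$. Give $U_M$ the following relations on non-zero vectors:
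\[
v(u) \le v(u'), \qquad \chi v(u)=\chi v(u'), \qquad R(\chi v(u_1),\ldots,\chi v(u_n)),
\]
where $R$ runs over the relations of $M$. On a finite dimensional subspace $v$ takes finitely many values, and its level sets are constructible. So $U_M$ is a constructible space. Put $V_M=V(U_M)$.

An isomorphism $U_M \to U_{M'}$ induces an isomorphism $M \to M'$. Conversely, let $\gamma \colon M \to M'$ be an isomorphism. By back-and-forth, any finite order-preserving partial map of $\bQ$ lying over $\gamma$ extends to an order automorphism lying over $\gamma$. This gives an isomorphism $U_M \to U_{M'}$. Parts (a) and (b) now follow from Theorem~\ref{mainthm}.

Suppose $M$ is $\omega$-categorical. It is enough to show that $U_M$ is large. By the Ryll-Nardzewski theorem, $\Aut(M)$ has finitely many orbits on each $M^n$. By the previous paragraph, the group of its lifts has finitely many orbits on each $\bQ^n$.

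(L1) A finite dimensional subspace has a basis $u_1,\ldots,u_n$ with distinct values $v(u_j)$. The linear map that sends $e_{v(u_j)}$ to $u_j$ and fixes the other basis vectors is invertible and preserves $v$. So the subspace is conjugate to a coordinate subspace. These form finitely many orbits in each dimension.

(L2) The full diagonal torus acts on $U_M$. A subrepresentation of $U_M^{\otimes n}$ is the sum of its intersections with the weight spaces. These spaces are finite dimensional and form finitely many orbits, so the length is finite.

(L3) Let $U'$ have the theory of $U_M$. Its first relation defines a valuation $v'$ onto a dense linear order without endpoints, with one-dimensional graded pieces. The order is countable, since vectors with distinct values are independent. It maps with dense fibers onto a structure with the theory of $M$, which must be isomorphic to $M$. By back-and-forth, we may identify the order and this map with $(\bQ,\chi)$. Now let $E \subset U'$ be finite dimensional and let $u \notin E$. As long as $v'(u)$ is a value taken on $E$, we can lower it by subtracting an element of $E$, and this process stops. By induction, $U'$ has a basis with distinct values. Every value occurs in such a basis, so $U' \cong U_M$. \qed

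\subsection{Proof of Corollary~\ref{maincor}}

(a) A closed oligomorphic group is the automorphism group of an $\omega$-categorical structure, so Theorem~\ref{mainthm2} applies. A closed subgroup $H \subset \GL_n$ is the automorphism group of $k^n$ with the $n$-ary relation $H$, where a matrix is viewed as its tuple of columns. This constructible space is large, so Theorem~\ref{mainthm} applies.

(b) Let $U_c$ be a line with the relations $\{(u,c_nu)\}$ for $n \ge 1$. It is large, and it determines the sequence $c$. The auxiliary data in our construction are defined over $\bQ$, so twisting $V(U_c)$ by an automorphism $\sigma$ of $k$ gives $V(U_{\sigma c})$. If $V(U_c)$ is defined over a subfield $k_0$, then Theorem~\ref{mainthm}(a) gives $\sigma c=c$ for all $\sigma \in \Aut(k/k_0)$. Hence every $c_n$ lies in $k_0$.

(c) Consider graphs $M$ on $\bN$, and use one map $\chi$ for all of them. The vector space underlying $U_M^+$ is then fixed. As $k$ is countable, there are countably many finite algebras with ordered bases, and admissibility of each is a Borel condition on $M$. So is the property required of $F(E,U_0)$ in the proof of Proposition~\ref{prop:generic}, since its quantifiers range over countable sets. At each step of that proof, take the first algebra that works. Then $M \mapsto V_M$ is a Borel map, and it is a reduction by Theorem~\ref{mainthm2}(a). \qed

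\end{document}
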